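# A short proof of homogenization for steady generalized Newtonian flows with $p>2d/(d+2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulíček, Kalousek and Kaplický homogenized the steady generalized Navier–Stokes system with a periodic monotone stress of $p$-growth for all $p>2d/(d+2)$. In this range a solution need not be an admissible test function. We give a short proof of their theorem. It uses no Lipschitz truncation, biting lemma, div–curl lemma, pressure decomposition or two-scale convergence. The main step is a level-set inequality that follows from Young's inequality and the boundedness of the Riesz transforms. The same argument gives the existence of the solutions being homogenized.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $\mathbb S$ be the space of symmetric $d\times d$ matrices and let $\mathbb T=\mathbb R^d/\mathbb Z^d$. We write $(\nabla v)_{ij}=\partial_jv_i$, $Dv=\frac12(\nabla v+\nabla v^T)$ and $(\operatorname{div}M)_i=\sum_j\partial_jM_{ij}$. Fix
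$$
p>\frac{2d}{d+2},\qquad p'=\frac p{p-1},\qquad 
s=\begin{cases}\min\left\{\frac{dp}{2(d-p)},\,p'\right\},&p<d,\\ p',&p\ge d,\end{cases}
$$
so that $1<s\le p'$. Fix also $F\in L^{p'}(\Omega;\mathbb S)$.

The stress $S:\mathbb R^d\times\mathbb S\to\mathbb S$ is measurable and $\mathbb Z^d$-periodic in its first variable. For a.e. $y$, the map $S(y,\cdot)$ is continuous and satisfies, with fixed constants $c,C>0$,
$$
(S(y,\xi)-S(y,\xi')):(\xi-\xi')>0\quad\text{for }\xi\ne\xi', \tag{1}
$$
$$
S(y,\xi):\xi\ge c|\xi|^p-C,\qquad |S(y,\xi)|^{p'}\le C(1+|\xi|^p). \tag{2}
$$

A *weak solution for a stress $T(x,\xi)$* is a pair $(u,\pi)\in W^{1,p}_0(\Omega;\mathbb R^d)\times L^s(\Omega)$ with $\operatorname{div}u=0$, $\int_\Omega\pi=0$ and
$$
\operatorname{div}\big(T(x,Du)-u\otimes u-F-\pi I\big)=0\quad\text{in }\mathcal D'(\Omega). \tag{3}
$$

The homogenized stress is defined by a cell problem. Let $X$ be the space of divergence-free fields in $W^{1,p}(\mathbb T;\mathbb R^d)$ with mean zero. By Korn's inequality, the Browder–Minty theorem and (1), each $\xi\in\mathbb S$ determines a unique $w_\xi\in X$ with
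$$
\int_{\mathbb T}S(y,\xi+Dw_\xi):D\varphi\,dy=0\quad\text{for all }\varphi\in X. \tag{4}
$$
Put
$$
Z_\xi=\xi+Dw_\xi,\qquad \tau_\xi=S(\cdot,Z_\xi),\qquad S_{\rm hom}(\xi)=\int_{\mathbb T}\tau_\xi\,dy .
$$

**Theorem.** *For $\varepsilon\in(0,1)$ let $(u^\varepsilon,\pi^\varepsilon)$ be a weak solution for the stress $S(x/\varepsilon,\xi)$, with*
$$
\sup_\varepsilon\big(\|Du^\varepsilon\|_p+\|\pi^\varepsilon\|_s\big)<\infty. \tag{5}
$$
*Then every sequence $\varepsilon_k\to0$ has a subsequence along which*
$$
u^{\varepsilon_k}\rightharpoonup u\ \text{ in }W_0^{1,p},\qquad \pi^{\varepsilon_k}\rightharpoonup\pi\ \text{ in }L^s,\qquad S(x/\varepsilon_k,Du^{\varepsilon_k})\rightharpoonup S_{\rm hom}(Du)\ \text{ in }L^{p'},
$$
*where $(u,\pi)$ is a weak solution for the stress $S_{\rm hom}$.*

This contains Theorem 1.1 of [BKK], where $S_{\rm hom}$ is denoted by $\widehat{\mathbf S}$. That theorem also assumes that $S$ is continuous in $y$, which we do not need. It is stated for the family supplied by [BKK, Lemma 3.1], which satisfies (5). In Section 6 we reprove that such a family exists, so no result of [BKK] is used.

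## 2. Previous work and what is new

Zhikov [Zh] homogenized the electrorheological system, with a variable exponent, in a range where solutions can be used as test functions. For the steady system this is no longer possible when $p<3d/(d+2)$. Existence for $p>2d/(d+2)$ was proved by Lipschitz truncation in [FMS] and [DMS].

Homogenization in this range is due to Bulíček, Kalousek and Kaplický [BKK]. They split the pressure into three parts, remove concentration sets with the biting lemma, and take Lipschitz truncations of the velocities. They then apply the div–curl lemma in a double limit, and conclude with two-scale convergence and Minty's argument in $L^p(\Omega\times\mathbb T)$.

I know of no other published proof. The shortest one I can assemble from the literature combines Tartar's oscillating test functions [T] with the solenoidal biting div–curl lemma of Bulíček, Burczak and Schwarzacher [BBS], which extends [CDM] and [BDS]. That route moves the difficulty into the cited lemma. Its proof needs the biting lemma and a solenoidal Lipschitz truncation, built from the maximal function and a Whitney covering. A related tool is the equi-integrable decomposition of Fonseca and Müller [FM], which combines Young measures, truncation and a Fourier projection. Such modifications are applied to flows with convection in [LSS], for $p>3d/(d+2)$.

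**What is new is the proof.** Tartar's method does not need the limit of the product of stress and strain. It needs only that the *sign* of such a product survives weak convergence (Lemma 2). This fact also follows from [BBS], but we derive it directly from a one-line inequality (Lemma 1), which we prove in full. No admissible test function or equi-integrable replacement of the sequence is constructed. The only harmonic analysis used is the $L^r$ bound for the Riesz transforms, which [BKK] also use, for their pressure decomposition.

Several ideas are borrowed. Comparison with correctors is Tartar's, and the last step is Minty's trick, here in finite dimensions. Fourier projections are standard in compensated compactness; see [FM]. Lemma 1 belongs to the family of nonlinear commutator estimates of [RW] and [JRW], which were applied to Jacobians in [IS] and [Mi]. Its proof is the splitting argument of Marcinkiewicz. The novelty claimed is its use in place of the machinery above.

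## 3. Standard tools and a projection

Besides Korn's inequality and the Sobolev and Rellich theorems, the proof of the Theorem uses two classical facts. Throughout, $1<r<\infty$.

* If $f\in L^r(\mathbb T)$, then $f(x/\varepsilon)\rightharpoonup\int_{\mathbb T}f$ in $L^r(\Omega)$ as $\varepsilon\to0$.
* For $n\in\mathbb Z^d\setminus\{0\}$ write $\nu=n/|n|$. The second-order Riesz transform $R_{ij}$, with Fourier multiplier $\nu_i\nu_j$ for $n\neq0$ and $0$ for $n=0$, is bounded on $L^r(\mathbb T)$ [SW, Chapters VI–VII].

Define an operator $P$ on matrix fields on $\mathbb T$ by
$$
\widehat{PM}(n)=(I-\nu\otimes\nu)\,\widehat M(n)\,(\nu\otimes\nu)\quad(n\ne0),\qquad \widehat{PM}(0)=0 .
$$
It is the $L^2$-orthogonal projection onto gradients of divergence-free fields. Its entries are polynomials in the $R_{ij}$, so it is bounded on every $L^r$. By density it is symmetric:
$$
\int PA:B=\int A:PB\qquad(A\in L^r,\ B\in L^{r'}).
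$$

Comparing Fourier coefficients gives three identities, for vector fields $z$, scalar functions $f$ and matrix fields $M$:
$$
(\nabla z-P\nabla z)_{ij}=R_{ij}\operatorname{div}z,\qquad P(fI)=0, \tag{6}
$$
$$
\partial_l(PM)_{ij}=R_{jl}\sum_m(\delta_{im}-R_{im})(\operatorname{div}M)_m .
$$
The last one implies
$$
\|\nabla PM\|_r\le C_r\|\operatorname{div}M\|_r . \tag{7}
$$

## 4. The sign survives weak convergence

If the symmetry identity for $P$ is restricted to a sublevel set, an error appears. The first lemma says that this error is integrable against $d\lambda/\lambda$, where $\lambda$ is the level. Since $\int_1^\infty d\lambda/\lambda=\infty$, the error cannot stay away from zero at all large levels.

**Lemma 1.** *Let $A\in L^p(\mathbb T)$ and $B\in L^{p'}(\mathbb T)$ be matrix fields, and put $h=|A|^p+|B|^{p'}$. Then*
$$
\int_0^\infty\Big|\int_{\{h\le\lambda\}}(PA:B-A:PB)\,dx\Big|\,\frac{d\lambda}{\lambda}\le C(d,p)\int_{\mathbb T}h\,dx .
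$$

*Proof.* Fix $1<r<\min\{p,p'\}$, and put
$$
\alpha=\frac r{\min\{p,p'\}}<1,\qquad \beta=\frac{r'}{\max\{p,p'\}}>1 .
$$
Given $\lambda>0$, write $\lambda^{-1/p}A=a_0+a_1$ and $\lambda^{-1/p'}B=b_0+b_1$. Here the index $0$ denotes the part on $\{h\le\lambda\}$, and the index $1$ the part on $\{h>\lambda\}$. Since $\int Pa_0:b_0=\int a_0:Pb_0$, we have
$$
\frac1\lambda\int_{\{h\le\lambda\}}(PA:B-A:PB)=\int_{\mathbb T}(Pa_1:b_0-a_0:Pb_1).
$$
By Young's inequality and the $L^r$ bound for $P$, the absolute value of the right side is at most
$$
C\int_{\mathbb T}\big(|a_1|^r+|b_1|^r+|a_0|^{r'}+|b_0|^{r'}\big)
\le C\int_{\{h>\lambda\}}\Big(\frac h\lambda\Big)^{\alpha}+C\int_{\{h\le\lambda\}}\Big(\frac h\lambda\Big)^{\beta}.
$$
The last step uses $|a_i|\le(h/\lambda)^{1/p}$ and $|b_i|\le(h/\lambda)^{1/p'}$. Now integrate in $\lambda$, using Tonelli's theorem and
$$
\int_0^h\Big(\frac h\lambda\Big)^\alpha d\lambda+\int_h^\infty\Big(\frac h\lambda\Big)^\beta d\lambda=\frac h{1-\alpha}+\frac h{\beta-1}.\qquad\square
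$$

**Lemma 2.** *Let $1<q\le p'$. Suppose that, on $\Omega$,*
$$
v_k\rightharpoonup v\ \text{ in }W^{1,p},\qquad \sigma_k\rightharpoonup\sigma\ \text{ in }L^{p'},\qquad G_k\to G\ \text{ in }L^q,\qquad \theta_k\rightharpoonup\theta\ \text{ in }L^q,
$$
*where $v_k$ are vector fields, $\sigma_k$ and $G_k$ are matrix fields, and $\theta_k$ are scalar functions. Suppose also that for every $k$*
$$
\operatorname{div}v_k=\operatorname{div}v,\qquad \operatorname{div}(\sigma_k-G_k-\theta_kI)=0,\qquad \sigma_k:\nabla v_k\ge0\ \text{ a.e.}
$$
*Then $\sigma:\nabla v\ge0$ a.e.*

*Proof.* Let $U\subset\Omega$ be a ball of diameter less than $1$, regarded as a subset of $\mathbb T$, and let $\eta\in C_c^\infty(U)$. It suffices to show that
$$
J:=\int\eta^2\,\sigma:\nabla v\ge0 .
$$
Put $z_k=v_k-v$. Define the following fields on $\mathbb T$, extended by zero outside $U$:
$$
A_k=\eta\nabla z_k,\qquad B_k=\eta(\sigma_k-\sigma),\qquad A=\eta\nabla v,\qquad B=\eta\sigma .
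$$

*Step 1: $A_k-PA_k\to0$ and $PB_k\to0$ in $L^1(\mathbb T)$.*

We have $A_k=\nabla(\eta z_k)-z_k\otimes\nabla\eta$ and $\operatorname{div}(\eta z_k)=z_k\cdot\nabla\eta$. By Rellich's theorem $z_k\to0$ in $L^p(U)$. The first identity in (6) therefore gives $A_k-PA_k\to0$ in $L^p$.

The field $N_k=(\sigma_k-\sigma)-(G_k-G)-(\theta_k-\theta)I$ is divergence-free and tends weakly to $0$ in $L^q$. So $\operatorname{div}(\eta N_k)=N_k\nabla\eta$ is bounded in $L^q$. By (7), $P(\eta N_k)$ tends to $0$ weakly in $W^{1,q}(\mathbb T)$, hence strongly in $L^q$. The second identity in (6) removes the pressure, and we obtain
$$
PB_k=P(\eta N_k)+P\big(\eta(G_k-G)\big)\to0\quad\text{in }L^q .
$$

*Step 2: $J\ge0$.*

Put $h_k=|A_k|^p+|B_k|^{p'}$ and $K=\sup_k\int h_k<\infty$, and define
$$
\Phi_k(\lambda)=\int_{\{h_k\le\lambda\}}(PA_k:B_k-A_k:PB_k).
$$
On $\{h_k\le\lambda\}$ we have $|A_k|\le\lambda^{1/p}$ and $|B_k|\le\lambda^{1/p'}$. So Step 1 gives, for each fixed $\lambda$,
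$$
\Phi_k(\lambda)-\int_{\{h_k\le\lambda\}}A_k:B_k\longrightarrow0\qquad(k\to\infty). \tag{8}
$$

The sign hypothesis gives $(A_k+A):(B_k+B)\ge0$, that is,
$$
A_k:B_k\ge-f_k,\qquad\text{where } f_k=A:B+A_k:B+A:B_k .
$$
By weak convergence, $\int f_k\to J$. The set $E=\{h_k>\lambda\}$ has measure at most $K/\lambda$. Hölder's inequality and absolute continuity of the integral give
$$
\int_E|f_k|\le C\big(\|A\|_{L^p(E)}+\|B\|_{L^{p'}(E)}\big)\le\omega(\lambda),
$$
where $\omega$ does not depend on $k$ and $\omega(\lambda)\to0$ as $\lambda\to\infty$. Together with (8), this shows that
$$
\liminf_{k\to\infty}\Phi_k(\lambda)\ge-J-\omega(\lambda).
$$

If $J<0$, the right side is at least $|J|/2$ for all $\lambda$ beyond some $\lambda_0>0$. Fatou's lemma and Lemma 1 then give
$$
\infty=\int_{\lambda_0}^\infty\frac{|J|}2\,\frac{d\lambda}\lambda\le\liminf_{k\to\infty}\int_0^\infty|\Phi_k(\lambda)|\,\frac{d\lambda}\lambda\le CK,
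$$
a contradiction. $\square$

## 5. Proof of the Theorem

We need two routine facts about the cell problem.

**Lemma 3.** *(a) For each $\xi\in\mathbb S$ there is $\rho_\xi\in L^{p'}(\mathbb T)$ with mean zero such that $\operatorname{div}(\tau_\xi-\rho_\xi I)=0$.*

*(b) The map $S_{\rm hom}$ is continuous.*

*Proof.* (a) Let $n\neq0$ and $a\perp n$. Test (4) with $a$ times the real and imaginary parts of the $n$-th Fourier mode. Since $\tau_\xi$ is symmetric, this gives $a\cdot\widehat{\tau_\xi}(n)n=0$. Hence $\widehat{\tau_\xi}(n)n=\big(\nu\cdot\widehat{\tau_\xi}(n)\nu\big)n$. This is the claim, with $\rho_\xi=\sum_{i,j}R_{ij}(\tau_\xi)_{ij}$.

(b) Testing (4) with $w_{\xi'}$ gives
$$
\int_{\mathbb T}\tau_\xi:Z_{\xi'}=S_{\rm hom}(\xi):\xi'\qquad(\xi,\xi'\in\mathbb S). \tag{9}
$$
Let $\xi_j\to\xi$, and write $Z_j,\tau_j,Z,\tau$ for the corresponding fields. By (9) and (2),
$$
c\|Z_j\|_p^p-C\le|\xi_j|\,\|\tau_j\|_{p'}\le C\big(1+\|Z_j\|_p^{p-1}\big).
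$$
So $Z_j$ is bounded in $L^p$, and $\tau_j$ is bounded in $L^{p'}$. By (9) again, the nonnegative functions $g_j=(\tau_j-\tau):(Z_j-Z)$ satisfy
$$
\int_{\mathbb T}g_j=\big(S_{\rm hom}(\xi_j)-S_{\rm hom}(\xi)\big):(\xi_j-\xi)\to0 .
$$
Thus every subsequence has a further subsequence along which $g_j\to0$ a.e.

If $|Z_j(y)-Z(y)|\ge\delta>0$, monotonicity along the segment from $Z(y)$ to $Z_j(y)$ gives
$$
g_j(y)\ge\min_{\zeta\in\mathbb S,\ |\zeta|=\delta}\big(S(y,Z(y)+\zeta)-S(y,Z(y))\big):\zeta .
$$
The minimum is positive by (1) and does not depend on $j$. Hence $Z_j\to Z$ and $\tau_j\to\tau$ a.e. along that subsequence. Since $\tau_j$ is bounded in $L^{p'}$, Vitali's theorem gives $\int\tau_j\to\int\tau$. It follows that $S_{\rm hom}(\xi_j)\to S_{\rm hom}(\xi)$. $\square$

*Proof of the Theorem.* Write $u_k=u^{\varepsilon_k}$, $\pi_k=\pi^{\varepsilon_k}$ and $S_k=S(x/\varepsilon_k,Du_k)$. Fix $q\in(1,s)$. By the definition of $s$, the space $W_0^{1,p}(\Omega)$ embeds continuously in $L^{2s}$ and compactly in $L^{2q}$. By (5), (2) and Korn's inequality, along a subsequence
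$$
u_k\rightharpoonup u\ \text{ in }W_0^{1,p},\qquad \pi_k\rightharpoonup\pi\ \text{ in }L^s,\qquad S_k\rightharpoonup\bar S\ \text{ in }L^{p'},\qquad u_k\otimes u_k\to u\otimes u\ \text{ in }L^q .
$$
Hence $\operatorname{div}u=0$, $\int_\Omega\pi=0$ and $\operatorname{div}(\bar S-u\otimes u-F-\pi I)=0$. It remains to show that $\bar S=S_{\rm hom}(Du)$.

Fix $\xi\in\mathbb S$ and consider
$$
\begin{aligned}
v_k&=u_k-\xi x-\varepsilon_kw_\xi(x/\varepsilon_k)&&\rightharpoonup\ u-\xi x&&\text{in }W^{1,p},\\
\sigma_k&=S_k-\tau_\xi(x/\varepsilon_k)&&\rightharpoonup\ \bar S-S_{\rm hom}(\xi)&&\text{in }L^{p'},\\
G_k&=F+u_k\otimes u_k&&\to\ F+u\otimes u&&\text{in }L^q,\\
\theta_k&=\pi_k-\rho_\xi(x/\varepsilon_k)&&\rightharpoonup\ \pi&&\text{in }L^q .
\end{aligned}
$$
We check the three remaining hypotheses of Lemma 2. First, $\operatorname{div}v_k=-\operatorname{tr}\xi=\operatorname{div}(u-\xi x)$. Second, $\operatorname{div}(\sigma_k-G_k-\theta_kI)=0$ by (3) and Lemma 3(a). Third, $\sigma_k$ is symmetric, so with $y=x/\varepsilon_k$,
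$$
\sigma_k:\nabla v_k=\big(S(y,Du_k)-S(y,Z_\xi(y))\big):\big(Du_k-Z_\xi(y)\big)\ge0 .
$$
Lemma 2 yields
$$
\big(\bar S(x)-S_{\rm hom}(\xi)\big):\big(Du(x)-\xi\big)\ge0\quad\text{for a.e. }x\in\Omega. \tag{10}
$$

Outside one null set, (10) holds for all $\xi$ with rational entries, and hence for all $\xi\in\mathbb S$ by Lemma 3(b). For such $x$ take $\xi=Du(x)-t\zeta$ with $\zeta\in\mathbb S$ and $t>0$. Dividing by $t$ and letting $t\to0$ gives
$$
\big(\bar S(x)-S_{\rm hom}(Du(x))\big):\zeta\ge0\quad\text{for all }\zeta\in\mathbb S .
$$
Therefore $\bar S=S_{\rm hom}(Du)$ a.e. $\square$

## 6. Existence of the solutions

The proof of the Theorem is complete. In [BKK], the existence of a family satisfying (5) is obtained from the Lipschitz truncation argument of [DMS]. Lemma 2 replaces that argument too. We use two more textbook results.

* **Brezis's theorem** [Ze, Chapter 27]. Let $V$ be a separable reflexive Banach space. Suppose a bounded coercive operator $V\to V^*$ is the sum of a continuous monotone operator and an operator that maps weakly convergent sequences to strongly convergent ones. Then it is surjective.
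* **Existence of the pressure** [So, Chapter II, §2]. Let $M\in L^r(\Omega)$, $1<r<\infty$, satisfy $\int_\Omega M:\nabla\varphi=0$ for all divergence-free $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$. Then $\operatorname{div}(M-\pi I)=0$ for some $\pi$ with mean zero and $\|\pi\|_r\le C(\Omega,r)\|M\|_r$.

**Proposition.** *There are weak solutions $(u^\varepsilon,\pi^\varepsilon)$ for the stresses $S(x/\varepsilon,\xi)$, $\varepsilon\in(0,1)$, that satisfy (5).*

*Proof.* Fix $\varepsilon$ and put $T(x,\xi)=S(x/\varepsilon,\xi)$. Choose $m>\max\{p,d\}$, and let $V$ be the space of divergence-free fields in $W_0^{1,m}(\Omega;\mathbb R^d)$. This space embeds compactly in $L^\infty$, and $\int_\Omega v\otimes v:Dv=0$ for $v\in V$. For each $k\in\mathbb N$, Brezis's theorem therefore gives $u_k\in V$ such that
$$
\int_\Omega\big(T(x,Du_k)-H_k\big):D\varphi=0\quad\text{for all }\varphi\in V,
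$$
where
$$
H_k=F+u_k\otimes u_k-\tfrac1k|Du_k|^{m-2}Du_k .
$$
Taking $\varphi=u_k$ and using (2) gives
$$
\|Du_k\|_p^p+\tfrac1k\|Du_k\|_m^m\le C,
$$
with $C$ independent of $k$ and $\varepsilon$. In particular, the last term of $H_k$ is $O(k^{-1/m})$ in $L^{m'}$.

Fix $1<q<\min\{s,m'\}$. There are pressures $\theta_k$, bounded in $L^q$, with $\operatorname{div}(T(x,Du_k)-H_k-\theta_kI)=0$. Along a subsequence, $\theta_k$ converges weakly in $L^q$ and
$$
u_k\rightharpoonup u\ \text{ in }W_0^{1,p},\qquad T(x,Du_k)\rightharpoonup\bar T\ \text{ in }L^{p'},\qquad H_k\to F+u\otimes u\ \text{ in }L^q .
$$
For $\xi\in\mathbb S$, apply Lemma 2 with these $\theta_k$ and
$$
v_k=u_k-\xi x,\qquad \sigma_k=T(x,Du_k)-T(x,\xi),\qquad G_k=H_k-T(x,\xi).
$$
It gives $(\bar T-T(x,\xi)):(Du-\xi)\ge0$ a.e. Since $T(x,\cdot)$ is continuous for a.e. $x$, the argument after (10) shows that $\bar T=T(x,Du)$.

Thus $M=T(x,Du)-u\otimes u-F$ satisfies $\int_\Omega M:\nabla\varphi=0$ for all divergence-free test fields $\varphi$. The norm $\|Du\|_p$ is bounded independently of $\varepsilon$. So is $\|M\|_s$, by (2), Korn's inequality and the embedding $W_0^{1,p}\subset L^{2s}$. The pressure theorem with $r=s$ now supplies $\pi$ and the bound (5). $\square$
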